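\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newcommand{\E}{\mathbb{E}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\artanh}{\operatorname{artanh}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bbe}{\boldsymbol{\beta}}
\newcommand{\blam}{\boldsymbol{\lambda}}
\newcommand{\ii}{\mathrm{i}}
\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\title{\bf A general measure of effect size that guarantees power and sample size for exact tests with generalized linear models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sample sizes for generalized linear models (GLMs) are usually found by dividing a normal-theory constant by an effect size. This is a large-sample approximation, and its accuracy depends on features of the covariates that are unknown at the design stage. We show that an effect size built from two moments turns the calculation into a guarantee. If $\nu$ is the sample size times this effect size, the error rates $\alpha$ and $\gamma$ of the exact conditional test satisfy
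\[
\sqrt{\alpha\gamma}\le\max\bigl\{1-\Phi(\sqrt\nu/2),\ \tfrac12e^{-\nu/4}\bigr\}.
\]
The bound holds for every sample size, outcome distribution, covariate distribution, and strength of effect, and it is sharp for every $\nu$. The textbook constant is therefore the exact worst case when the error rates are equal and at most 10\%. For 80\% power at two-sided level 5\%, it suffices to replace 7.85 by 8.65. For unequal error rates $\alpha<\gamma\le1/2$, we prove that the textbook constant is again exact at all levels below an absolute threshold, provided null and alternative moments are pooled with one particular weight. Every other weight fails. In a 1:1 randomized trial, the effect size is a partial $R^2$, whatever the GLM and however many adjustors it has.
\end{abstract}

\section{Introduction}

A power and sample size (PSS) calculation makes a promise: if the effect is as large as planned, the study will detect it with a stated probability. For one-sided level $\alpha$ and power $1-\gamma$, the calculation is nearly always a version of
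\begin{equation}\label{eq:textbook}
n=(z_\alpha+z_\gamma)^2/f^2,
\end{equation}
where $z_\alpha$ is an upper normal quantile and $f^2$ is an effect size. A trial with a binary endpoint might use this formula with logistic regression, and a study of event counts with Poisson regression. In such generalized linear models (GLMs), the formula rests on a limit in which the effect shrinks while the covariate distribution stays fixed. It promises nothing about the study actually being planned.

Much work has gone into evaluating $f^2$ for GLMs (Whittemore, 1981; Self and Mauritsen, 1988; Shieh, 2005; Lyles et al., 2007). These methods start from the joint distribution of predictors and adjustors. For normal linear regression, Gatsonis and Sampson (1989) showed how to plan from a squared multiple correlation alone. Cochran, Yuan and Rathouz (2025) sought the same simplicity for all GLMs. They proposed two effect sizes based on first and second moments, which Yuan et al.\ (2026) carried over to quasi-likelihood models. Their error bounds are local and asymptotic, and they identify skewness in the predictors as a source of error that two moments cannot remove. This leaves a basic question: can two moments guarantee power at all, and if so, with how many subjects?

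Finite-sample testing theory gives partial answers. The Bhattacharyya and Chernoff bounds hold for all distributions (Chernoff, 1952; Kailath, 1967), and the former can be bounded through means and variances (Nishiyama, 2020). At usual error rates, however, it asks for about twice the sample size in \eqref{eq:textbook}. Pensia et al.\ (2024) and Avital et al.\ (2026) determine the sample size for two simple hypotheses up to universal constant factors. Berry--Esseen bounds have the correct constant, but their remainders involve third moments and are not uniformly small (Polyanskiy et al., 2010; Dong et al., 2022). Direct comparisons with a normal tail lose a factor of about 3.18, even for sums of random signs (Bentkus and Dzindzalieta, 2015).

Here we show that two moments are enough, and we find the exact constant. Theorem~\ref{thm:main} bounds the two error rates of the exact conditional test with no remainder and no regularity conditions. It makes \eqref{eq:textbook} a finite-sample theorem when $\alpha=\gamma\le0.1$, and it costs about 10\% and 3\% more subjects at 80\% and 90\% power with two-sided level 5\%. Theorem~\ref{thm:unequal} removes even this cost at stringent levels. It also identifies the only way of pooling null and alternative moments for which this is possible. We then apply these results to randomized trials and to canonical GLMs whose adjustor coefficients are unknown. To our knowledge, these are the first distribution-free power guarantees that attain the constant in \eqref{eq:textbook}.

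\section{A measure of effect size}

\subsection{Motivation and intuition}

Consider a GLM with outcome $Y$, predictors $\bX$, and adjustors $\bZ$. The conditional mean $\mu$ satisfies $g(\mu)=\bX'\bbe+\bZ'\blam$, and the conditional variance is $v$. Cochran et al.\ (2025) approximate $f^2$ in two ways. One uses $\phi_{x|z}$, twice the standard deviation of the part of the linear predictor not explained by $\bZ$. The other uses
\[
f_R^2=\E\left[(\mu-\mu_z)^2/v\right],
\]
where $\mu_z$ is the mean under a reduced model without $\bX$.

Neither measure can guarantee power. Take logistic regression with only an intercept as adjustor, a binary $X$ with mean $\epsilon$, and $\operatorname{logit}\mu=\beta X$. As $\beta\to\infty$, both measures tend to infinity. Yet the sample contains no exposed subject with probability at least $1-n\epsilon$, so no level-$\alpha$ test has power above $\alpha+n\epsilon$.

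The example shows that one subject must not be allowed to contribute an unlimited amount. Let $\mu_0$ and $v_0$ be the conditional mean and variance under the null. For a weight $s\in(0,1)$, consider
\begin{equation}\label{eq:glm}
f_s^2=\E\left[\frac{(\mu-\mu_0)^2}{(1-s)\,v_0+s\,\{v+(\mu-\mu_0)^2\}}\right].
\end{equation}
When $\mu_0=\mu_z$, this differs from $f_R^2$ only in its denominator, which pools the null and alternative mean squares of $Y-\mu_0$. The denominator is close to $v$ when the effect is small, and it caps each contribution at $1/s$ when the effect is large.

\subsection{Definition and interpretation}

Exact tests remove unknown quantities by conditioning, so our definition allows for this. A study has $n$ units. The data for unit $i$ consist of a part $W_i$, on which we condition, and a remaining part $O_i$. Both take values in standard Borel spaces. We make one assumption.

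\begin{assumption}\label{assm}
Given $W=(W_1,\dots,W_n)$, the $O_i$ are independent, with densities $p_{0i}(\cdot\mid W_i)$ under the null and $p_{1i}(\cdot\mid W_i)$ under the alternative. Under the alternative, the $W_i$ are independent.
\end{assumption}

The null hypothesis is composite, since it says nothing about the distribution of $W$. Write $\E_1$ for expectation under the alternative. Write $\E_0$ for expectation when $W$ keeps its alternative distribution but the $O_i$ are drawn from their null densities. For functions of $W$ alone, we write $\E$.

Choose any statistic $h_i(W_i,O_i)$ with $\E_0[h_i\mid W_i]=0$ and finite second moments under $\E_0$ and $\E_1$. Define the effect size of unit $i$ and the total effect size as
\begin{equation}\label{eq:def}
f_{s,i}^2:=\frac{(\E_1h_i)^2}{(1-s)\,\E_0h_i^2+s\,\E_1h_i^2},
\qquad
\nu_s:=\sum_{i=1}^nf_{s,i}^2,
\end{equation}
with $0/0=0$. For identically distributed units, $\nu_s=nf_s^2$. Our guarantees hold for every choice of $h_i$, so investigators may use whichever statistic they can best describe.

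To recover \eqref{eq:glm}, take $W=(\bX,\bZ)$ and $O=Y$. Let $h=(Y-\mu_0)(\mu-\mu_0)/D$, where $D$ is the denominator in \eqref{eq:glm}. This choice treats the null mean as known. Sections~\ref{sec:linear} and~\ref{sec:unknown} use other choices of $W$ to remove an unknown $\blam$.

\section{Power and sample size}

\subsection{A review of exact tests}

The \emph{exact test} rejects for large values of $\prod_ip_{1i}/p_{0i}$. Its critical value depends on $W$ and is chosen so that the conditional size is $\alpha$. For discrete data, this requires randomizing at the critical value. By the Neyman--Pearson lemma, no test of conditional level $\alpha$ has greater power (Lehmann and Romano, 2005).

Let $\gamma(W)$ be the conditional type II error of the exact test, and let
\[
\gamma_n(\alpha):=\E[\gamma(W)].
\]
Thus $1-\gamma_n(\alpha)$ is the power before $W$ is seen, which is the quantity needed for planning. We write $\varphi$ for the standard normal density and $\bar\Phi$ for its upper tail, so that $\bar\Phi(z_\alpha)=\alpha$.

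\subsection{Proposed calculations}

\begin{enumerate}
\item \textbf{Describe the study}: Choose what to condition on and a statistic $h$.
\item \textbf{Set error rates}: Choose $\alpha$ and $\gamma$ with $\sqrt{\alpha\gamma}\le0.1$. For an equal-tailed two-sided test, $\alpha$ is half the level.
\item \textbf{Find the effect size}: Obtain $f_{1/2}^2$, or a lower bound for it, from \eqref{eq:glm}, \eqref{eq:def}, or \eqref{eq:R2} below.
\item \textbf{Find the sample size}: Take
\begin{equation}\label{eq:n}
n\ \ge\ 4z_{\sqrt{\alpha\gamma}}^2\big/f_{1/2}^2.
\end{equation}
\end{enumerate}

Formula \eqref{eq:n} is formula \eqref{eq:textbook} with both error rates replaced by their geometric mean.

\subsection{Connection to linear regression}\label{sec:linear}

Suppose treatment $X=\pm1$ is assigned by a fair coin, independently of $\bZ$. Take $W=(Y,\bZ)$ and $O=X$. If treatment has no effect, $X$ is a fair coin given $W$, whatever the distribution of $(Y,\bZ)$. The exact test is then the randomization test whose statistic is the log-likelihood of the planned alternative (see Katsevich and Ramdas, 2022).

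Let $\mu_\pm$ and $v_\pm$ be the means and variances of $Y$ in the two arms given $\bZ$. Take
\[
h=X\,(Y-\E_1[Y\mid\bZ])\,(\mu_+-\mu_-)/\var(Y\mid\bZ).
\]
Because $X^2=1$, we have $\E_0h^2=\E_1h^2$. For every $s$, definition \eqref{eq:def} then gives
\begin{equation}\label{eq:R2}
f_s^2=R^2:=\E\left[\frac{\var(\mu\mid\bZ)}{\var(Y\mid\bZ)}\right]
=\E\left[\frac{(\mu_+-\mu_-)^2}{2v_++2v_-+(\mu_+-\mu_-)^2}\right].
\end{equation}
This is the share of outcome variance explained by treatment within levels of $\bZ$, averaged over those levels. In linear regression with constant variance, it is the usual partial $R^2$. For any other model, we may still use the least squares partial $R^2$, by taking $h$ to be $X$ times the residual from the population regression of $Y$ on $\bZ$.

\section{Guarantees in finite samples}

\subsection{Any level and any power}

Our first result bounds the two error rates jointly.

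\begin{theorem}\label{thm:main}
Under Assumption~\ref{assm}, let $\nu=\nu_{1/2}$. For every $n$ and every $\alpha\in(0,1)$,
\begin{equation}\label{eq:main}
\sqrt{\alpha\,\gamma_n(\alpha)}\ \le\ \max\left\{\bar\Phi\left(\frac{\sqrt\nu}{2}\right),\ \frac12e^{-\nu/4}\right\}.
\end{equation}
The bound is sharp for every $\nu>0$. If $\alpha$ equals the right side, there are logistic regressions, with known null means, whose total effect sizes tend to $\nu$ and for which $\gamma_n(\alpha)\to\alpha$.
\end{theorem}

The two terms describe two extreme studies. In the first, every subject carries a little information and the data are effectively normal. In the second, a few rare events carry all the information. The normal study is the harder one when $\sqrt{\alpha\gamma}\le0.1$, which gives a corollary:

\begin{corollary}\label{cor:n}
Suppose Assumption~\ref{assm} holds with identically distributed units and $\sqrt{\alpha\gamma}\le0.1$. Then \eqref{eq:n} guarantees power at least $1-\gamma$. When $\alpha=\gamma$, the numerator in \eqref{eq:n} equals $(z_\alpha+z_\gamma)^2$ and cannot be lowered.
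\end{corollary}

For a 1:1 trial, the sample size $4z_{\sqrt{\alpha\gamma}}^2/R^2$ is therefore sufficient for every outcome distribution and link. It allows any number of adjustors, of any strength and distribution, and any interactions between treatment and adjustors.

Table~\ref{tab} compares the constants. Its last column comes from the Bhattacharyya bound, which has $\frac12e^{-\nu/8}$ on the right side of \eqref{eq:main}.

\begin{table}[ht]
\centering
\caption{Value of $nf^2_{1/2}$ required at one-sided level $\alpha$, to two decimals. No guarantee can use a value below the normal-theory column.}\label{tab}
\smallskip
\begin{tabular}{ccccc}
\toprule
$\alpha$ & Power & Normal theory & Theorem~\ref{thm:main} & Bhattacharyya\\
\midrule
0.05 & 80\% & 6.18 & 6.57 & 12.88\\
0.025 & 80\% & 7.85 & 8.65 & 15.65\\
0.025 & 90\% & 10.51 & 10.82 & 18.42\\
0.025 & 95\% & 12.99 & 13.07 & 21.19\\
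0.025 & 97.5\% & 15.37 & 15.37 & 23.97\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Unequal error rates and the role of skewness}

When $\alpha<\gamma$, the two hypotheses no longer play symmetric roles, and equal pooling is no longer right. The correct weight is
\[
s_*:=\frac{z_\alpha+2z_\gamma}{3(z_\alpha+z_\gamma)}.
\]
It depends only on the error rates and lies between $1/3$ and $1/2$.

\begin{theorem}\label{thm:unequal}
Let $0<\alpha\le\gamma\le1/2$ and $\alpha<1/2$.
\begin{enumerate}
\item[(a)] There is an absolute constant $\alpha_0>0$ such that, whenever $\alpha\le\alpha_0$ and Assumption~\ref{assm} holds,
\[
\nu_{s_*}\ge(z_\alpha+z_\gamma)^2\quad\Longrightarrow\quad\gamma_n(\alpha)\le\gamma.
\]
\item[(b)] For all $\alpha$ and $\gamma$ as above, the implication is false if the constant is lowered, or if $s_*$ is replaced by any other weight.
\end{enumerate}
\end{theorem}

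The threshold $\alpha_0$ does not depend on the model, the covariates, the sample size, or the power. Below it, formula \eqref{eq:textbook} is exactly the worst case over all studies. The weight $s_*$ cancels the first-order effect of skewness without requiring the skewness to be known. The proof shows that all remaining departures from normality, taken together, can only increase power.

\subsection{How conservative the guarantee can be}

Some studies need fewer subjects than the worst case. For binary outcomes, a lower bound shows that the effect size still determines the order of the sample size.

\begin{proposition}\label{prop:lower}
Let the units be identically distributed with $O=Y$ binary, and let $f_{1/2}^2$ be given by \eqref{eq:glm}. If a test has conditional level $\alpha$ and power $1-\gamma$, then
\[
(1-f_{1/2}^2/2)^n\le(\sqrt\alpha+\sqrt\gamma)^2.
\]
\end{proposition}

For example, take $\alpha=\gamma=0.025$ and a small effect size. Every covariate distribution then requires between about $4.6/f_{1/2}^2$ and $15.4/f_{1/2}^2$ subjects. All proofs are in the Supplementary Text.

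\section{Observational studies with unknown adjustor effects}\label{sec:unknown}

Now suppose the link is canonical, the dispersion is known, $X$ is scalar, and the alternative has $\beta>0$. The usual exact conditional test rejects for large $T=\sum_jX_jY_j$, given the covariates and $S=\sum_j\bZ_jY_j$. It uses neither $\blam$ nor the planned value of $\beta$.

To bound its power, divide the independent subjects into fixed blocks and treat each block as a unit. Let $T_i$ and $S_i$ be the sums within block $i$, and let $W_i$ consist of $S_i$ and the covariates in that block.

\begin{corollary}\label{cor:blocks}
For any such division, compute $f_{s,i}^2$ from \eqref{eq:glm} using the conditional means and variances of $T_i$ given $W_i$. Then inequality \eqref{eq:main} and Theorem~\ref{thm:unequal}(a) hold for the usual exact conditional test on the full sample.
\end{corollary}

The blocks appear only in the calculation, where they give up some information. With categorical adjustors, meaning one free intercept per stratum, two common models need no blocks.

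\subsection{Logistic regression}

For a binary predictor, the test is the randomized Fisher or exact Mantel--Haenszel test. Conditional on the margins of the tables, inequality \eqref{eq:main} holds with
\begin{equation}\label{eq:MH}
\nu=2\tanh(\beta/2)\,\bigl(\E_1[T\mid\text{margins}]-\E_0[T\mid\text{margins}]\bigr).
\end{equation}
Only the odds ratio and the expected excess number of exposed cases are needed. The strata may be arbitrarily many, small, or unbalanced.

\subsection{Poisson distribution with log link}

Let the covariates be fixed and the predictor arbitrary. Write $\Lambda_k$ for the expected number of events in stratum $k$ under the alternative. Consider the predictor value of the subject to whom a given event in that stratum occurs. Let $v_{0k}$ and $v_{1k}$ be its null and alternative variances, and let $d_k$ be the difference between its two means. Inequality \eqref{eq:main} and Theorem~\ref{thm:unequal}(a) then hold for the power averaged over the event counts, with
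\begin{equation}\label{eq:pois}
\nu_s=\sum_k\frac{\Lambda_k\,d_k^2}{(1-s)v_{0k}+s(v_{1k}+d_k^2)}.
\end{equation}

\section{Case study}

Consider a hypothetical 1:1 trial with a binary outcome and two equally common prognostic groups. Treatment raises the response rate from 0.1 to 0.2 in one group, and from 0.5 to 0.6 in the other. This is a Bernoulli GLM with identity link, and \eqref{eq:R2} gives
\[
R^2=\tfrac12\left(\tfrac1{51}+\tfrac1{99}\right)\approx0.01485.
\]
At two-sided level 5\%, formula \eqref{eq:textbook} suggests 529 subjects for 80\% power. Corollary~\ref{cor:n} proves that 583 are enough, whereas the Bhattacharyya bound requires 1054. For 90\% power, the approximation suggests 708 and the guarantee requires 729. These guarantees use only the value of $R^2$. They would be the same for a skewed cost outcome with a hundred continuous adjustors and the same $R^2$.

\section{Conclusion}

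We showed that a two-moment effect size controls the power of exact tests in finite samples. The normal-theory calculation, usually viewed as an approximation for well-behaved studies, describes the worst case over all studies. This is exact for equal error rates of at most 10\%, and for unequal error rates at stringent levels. At 80\% power and two-sided level 5\%, it is correct to within about 10\% of the sample size.

Several limits remain. Our proof gives no useful numerical value for $\alpha_0$. We do not know whether Theorem~\ref{thm:unequal}(a) covers $\alpha=0.025$ with 80\% power, so \eqref{eq:n} is the formula to use in practice. With several predictors, the test is aimed at the planned alternative, and we prove nothing about omnibus $\chi^2$ tests. The randomization test uses planning values in its statistic; errors in those values affect its power but not its level. Corollary~\ref{cor:blocks} can be uninformative for discrete outcomes with continuous adjustors, because $S$ may then determine the data.

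Finally, the guarantees concern exact tests, including their randomization at the critical value. They do not transfer automatically to the Wald test, whose statistic can shrink as the estimated effect grows (Hauck and Donner, 1977).

\newpage
\begin{center}\large\bf Supplementary Text\end{center}
\appendix
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}
\renewcommand{\thelemma}{S\arabic{lemma}}

\section{Detailed derivations}

\noindent\textbf{Derivation of Corollary~\ref{cor:blocks}.}
With a canonical link, the law of the outcomes in block $i$ given $W_i$ is free of $\blam$. The blocks therefore satisfy Assumption~\ref{assm}. Their exact test has size $\alpha$ given $W$, and hence given the covariates and $S=\sum_iS_i$. Given the covariates and $S$, the likelihood ratio is increasing in $T$. By the Neyman--Pearson lemma, the usual exact conditional test is at least as powerful as the block test.

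\medskip
\noindent\textbf{Derivation of \eqref{eq:MH}.}
A hypergeometric probability generating function has only real zeros, so the distribution is that of a constant plus independent Bernoulli variables (Vatutin and Mikhailov, 1982). The same is then true of $T$ under the null, given the margins. The alternative tilts this law by $e^{\beta T}$, which adds $\beta$ to the log odds of each Bernoulli variable. Their sum is sufficient, so we may treat these variables as the units. For one unit with means $\mu_0$ and $\mu$, formula \eqref{eq:glm} gives
\[
f_{1/2}^2=\frac{2(\mu-\mu_0)^2}{\mu(1-\mu_0)+\mu_0(1-\mu)}=2\tanh(\beta/2)(\mu-\mu_0).
\]
Summing over units gives \eqref{eq:MH}.

\medskip
\noindent\textbf{Derivation of \eqref{eq:pois}.}
Given the stratum totals, events are allocated to subjects independently, with probabilities free of $\blam$. The conditional type II error is a bounded function of the totals. For large $J$, replace stratum $k$ by $J$ units, each containing one event with probability $\Lambda_k/J$, and let $W_i$ record whether it does. The total effect size is exactly \eqref{eq:pois}. As $J\to\infty$, the binomial totals converge to the Poisson totals in total variation, so the bounds pass to the limit.

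\section{Proof of theorems}

Both theorems start from two facts. Let $P_0$ and $P_1$ denote the joint densities given $W$. The exact test rejects where $P_1>tP_0$ and accepts where $P_1<tP_0$, for some $t=t(W)\in[0,\infty)$. Hence
\begin{equation}\label{s:NP}
\gamma(W)+t\alpha=\int\min(tP_0,P_1).
\end{equation}
If $t=0$, then $\gamma(W)=0$ and all upper bounds on $\gamma(W)$ below are trivial.

For $0<\operatorname{Re}z<1$, define the Hellinger transforms
\[
\rho_i(z)=\int_{\{p_{0i}p_{1i}>0\}}p_{0i}^{1-z}p_{1i}^{z},\qquad \rho(z)=\prod_i\rho_i(z).
\]
These are functions of $W$. Write $\|\cdot\|$ for the $L^2$ norm over $W$. Independence of the $W_i$ and the inequality $x\le e^{x-1}$ give
\begin{equation}\label{s:prod}
\|\rho(z)\|\le\exp\Bigl\{-\frac12\sum_i\E\bigl[1-|\rho_i(z)|^2\bigr]\Bigr\}.
\end{equation}
We drop the index $i$ from densities when working with one unit.

\subsection{Any level and any power}

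The proof uses Fourier inversion, and then convexity to reduce to a one-parameter integral. This strategy follows Haagerup (1981) and Ball (1986). The first lemma evaluates and maximizes that integral. Identity \eqref{s:F} is a form of a known representation of Rice's $Ie$ function (Pawula, 1995).

For $|\theta|<1$, put $g_\theta(y)=1-\sqrt{1-\theta^2}\cos(2y\artanh\theta)$, and put $g_{\pm1}=1$. Let $V$ be a Cauchy variable with $\E_Ve^{\ii uV}=e^{-|u|/2}$.

\begin{lemma}\label{lem:one}
For $x>0$ and $0<\theta\le1$,
\[
\E_V\exp\{-x^2g_\theta(V)/\theta^2\}\le\max\{2\bar\Phi(x),\,e^{-x^2}\}.
\]
\end{lemma}

\begin{proof}
The case $\theta=1$ is immediate. Otherwise let $c=\sqrt{1-\theta^2}$. The angle $\psi=2V\artanh\theta$, taken modulo $2\pi$, has Fourier coefficients $e^{-|j|\artanh\theta}$. Its density is therefore the Poisson kernel $\theta/\{2\pi(1-c\cos\psi)\}$. On $[0,\pi]$, substitute $\cos\chi=(\cos\psi-c)/(1-c\cos\psi)$. Then
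\[
(1+c\cos\chi)(1-c\cos\psi)=\theta^2,\qquad d\chi=\frac{\theta\,d\psi}{1-c\cos\psi}.
\]
The expectation in the lemma thus equals
\begin{equation}\label{s:F}
F(c):=\frac1\pi\int_0^\pi\exp\Bigl\{-\frac{x^2}{1+c\cos\chi}\Bigr\}d\chi.
\end{equation}
This function is continuous on $[0,1]$, and $F(0)=e^{-x^2}$. Craig's (1991) formula $\bar\Phi(x)=\pi^{-1}\int_0^{\pi/2}e^{-x^2/(2\cos^2u)}du$ gives $F(1)=2\bar\Phi(x)$. It remains to show that $F$ is largest at an endpoint.

Differentiating \eqref{s:F} and returning to the variable $\psi$,
\[
F'(c)=\frac{x^2}{\pi\theta^3}\int_0^\pi(\cos\psi-c)\,e^{-x^2(1-c\cos\psi)/\theta^2}d\psi.
\]
Let $Q(k)$ be the mean of $\cos\psi$ under the density on $[0,\pi]$ proportional to $e^{k\cos\psi}$. Then $F'(c)$ has the sign of
\[
G(c):=Q(k)-c,\qquad k=\frac{x^2c}{1-c^2}.
\]
The derivative $Q'$ is the variance of $\cos\psi$, and integration by parts shows that the mean of $\sin^2\psi$ is $Q/k$. Hence $Q'=1-Q/k-Q^2$. At a zero $c\in(0,1)$ of $G$, this equals $(1-c^2)(1-x^{-2})$. Since $dk/dc=x^2(1+c^2)/(1-c^2)^2$, at such a zero
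\[
G'(c)=\frac{x^2(1+c^2)-2}{1-c^2}.
\]
Also $G(0)=0$ and $G'(0)=x^2/2-1$. So at every zero in $[0,1)$, the sign of $G'$ is that of the strictly increasing function $x^2(1+c^2)-2$.

Suppose $G(c_1)>0$. At the last zero before $c_1$, we have $G'\ge0$. At a first zero after $c_1$, we would have $G'\le0$, which is impossible. Thus $G$ stays positive once it is positive, and $F$ is largest at $0$ or $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Where both densities are positive,
\[
\min(tP_0,P_1)=\sqrt{tP_0P_1}\,e^{-|\log(P_1/(tP_0))|/2}
=\sqrt{tP_0P_1}\ \E_V\Bigl(\frac{P_1}{tP_0}\Bigr)^{\ii V}.
\]
Put $J(W)=\E_V|\rho(1/2+\ii V)|$. By \eqref{s:NP},
\[
\gamma(W)\le\sqrt t\,J(W)-t\alpha\le J(W)^2/(4\alpha).
\]
Averaging over $W$ and applying Minkowski's inequality,
\begin{equation}\label{s:mink}
2\sqrt{\alpha\gamma_n(\alpha)}\le\E_V\|\rho(1/2+\ii V)\|.
\end{equation}

Next we symmetrize each unit. Given $W_i$, let the pair $(O,O')$ have density $\{p_1(o)p_0(o')+p_0(o)p_1(o')\}/2$, and define
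\[
\theta_i=\frac{p_1(O)p_0(O')-p_0(O)p_1(O')}{p_1(O)p_0(O')+p_0(O)p_1(O')}\in[-1,1].
\]
Writing $|\rho_i|^2$ as a double integral gives
\begin{equation}\label{s:pair}
\E\bigl[1-|\rho_i(1/2+\ii y)|^2\bigr]=\E\,g_{\theta_i}(y),
\end{equation}
where the right side averages over $W_i$ and the pair.

Let $D_i=h_i(W_i,O)-h_i(W_i,O')$. Since $\E_0[h_i\mid W_i]=0$,
\[
\E[\theta_iD_i]=\E_1h_i,\qquad \E D_i^2=\E_0h_i^2+\E_1h_i^2.
\]
The Cauchy--Schwarz inequality, used as in Chapman and Robbins (1951), gives $\E\theta_i^2\ge f_{1/2,i}^2/2$. Therefore
\[
x^2:=\tfrac12\sum_i\E\theta_i^2\ \ge\ \nu/4.
\]
If $x=0$, then \eqref{eq:main} follows from \eqref{s:mink} and $|\rho|\le1$. Otherwise define a probability measure on $(0,1]$ by
\[
\Pi(d\theta)=\frac{\theta^2}{2x^2}\sum_i\Pr(|\theta_i|\in d\theta).
\]
Since $g_0=0$ and $g_\theta=g_{-\theta}$, equations \eqref{s:prod} and \eqref{s:pair} and Jensen's inequality give
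\[
\|\rho(1/2+\ii y)\|
\le\exp\Bigl\{-x^2\int\frac{g_\theta(y)}{\theta^2}\,\Pi(d\theta)\Bigr\}
\le\int e^{-x^2g_\theta(y)/\theta^2}\,\Pi(d\theta).
\]
Insert this into \eqref{s:mink} and apply Lemma~\ref{lem:one}. The resulting bound decreases in $x$, which proves \eqref{eq:main}.

For sharpness, we use binary outcomes and the effect size \eqref{eq:glm}. Suppose first that $\alpha=\bar\Phi(\sqrt\nu/2)$. Take $\mu_0=1/2$ and $\mu=(1+\sqrt{\nu/n})/2$. Then $nf_{1/2}^2=\nu$, and the central limit theorem gives $\gamma_n(\alpha)\to\bar\Phi(\sqrt\nu-z_\alpha)=\alpha$.

Suppose instead that $\alpha=e^{-\nu/4}/2$. Let a fair binary covariate determine whether $(\mu_0,\mu)$ is $(n^{-2},\nu/(2n))$ or $(\nu/(2n),n^{-2})$. Then $nf_{1/2}^2\to\nu$. Under both hypotheses, the conditional probability that all outcomes are zero tends to $e^{-\nu/4}$ in probability. The test can reject that outcome with probability at most $1/2+o_p(1)$. So $\liminf\gamma_n(\alpha)\ge\alpha$, and \eqref{eq:main} gives the matching upper limit.
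\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:n}]
The Mills ratio bound
\begin{equation}\label{s:mills}
\bar\Phi(x)\ge\varphi(x)/(1+x),\qquad x\ge0,
\end{equation}
shows that $e^{x^2}\bar\Phi(x)$ increases for $x\ge1$. At $x=z_{0.1}$, its value exceeds $0.51$. Hence the first term in \eqref{eq:main} is the larger whenever $\sqrt\nu/2\ge z_{0.1}$. Both claims now follow from Theorem~\ref{thm:main} and its first example.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
For binary outcomes, direct calculation gives $\E\theta_i^2=f_{1/2}^2/2$. By \eqref{s:pair},
\[
\E\rho_i(1/2)^2=\E\sqrt{1-\theta_i^2}\ge1-f_{1/2}^2/2.
\]
Split $\rho(1/2)=\int\sqrt{P_0P_1}$ according to whether the test rejects, and apply the Cauchy--Schwarz inequality to each part. This gives $\rho(1/2)\le\sqrt\alpha+\sqrt{\gamma'(W)}$, where $\gamma'(W)$ is the conditional type II error of the test. Taking $L^2$ norms completes the proof.
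\end{proof}

\subsection{Unequal error rates}

In this subsection, put
\[
a=z_\alpha,\quad b=z_\gamma,\quad \nu=(a+b)^2,\quad \sigma_*=\frac a{a+b}.
\]
Until the proof of part (b), let $s=s_*=(2-\sigma_*)/3$. We have $a\ge b\ge0$, $1/2\le\sigma_*\le1$, and $1/3\le s\le1/2$. Since $\nu\ge z_\alpha^2$, it suffices to prove part (a) when $\nu$ exceeds an absolute constant, and we assume $\nu\ge4$. The letters $c$ and $C$ now denote positive absolute constants that may change between lines. Constants in $O(\cdot)$ are also absolute in the proof of part (a).

\medskip
\noindent\textbf{Normalization.}
For one unit, given $W_i$, define
\[
\bar p=(1-s)p_0+sp_1,\qquad U=\frac{p_1-p_0}{\bar p},\qquad \Delta_j=\int U^j\bar p.
\]
Then $\Delta_1=0$ and $-1/(1-s)\le U\le1/s$. It follows that $|U|\le3$ and $\Delta_2\le1/\{s(1-s)\}\le9/2$.

Let $d=\E_1[h_i\mid W_i]$. Then $\int h_i\bar p=sd$ and $d=\int(h_i-sd)U\bar p$. The Cauchy--Schwarz inequality gives $d^2\le\Delta_2(\int h_i^2\bar p-s^2d^2)$. Solving for $d^2$ and applying the same inequality over $W_i$,
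\[
f_{s,i}^2\le\E\bigl[\Delta_2/(1+s^2\Delta_2)\bigr].
\]

Now discard each unit independently with a fixed probability, recording the indicator in $W_i$. This multiplies the right side by the retention probability. It cannot reduce $\gamma_n(\alpha)$, because a conditional test on the retained units is also one on the full data. We may therefore assume
\begin{equation}\label{s:norm}
\sum_i\E\bigl[\Delta_2/(1+s^2\Delta_2)\bigr]=\nu.
\end{equation}
Define
\[
\tau=\nu^{-1}\sum_i\E\Delta_3,\qquad \kappa=\nu^{-1}\sum_i\E\Delta_4.
\]
Because $s^2\Delta_2\le1$ and $\Delta_2^2\le\Delta_4$, the sum $\sum_i\E\Delta_2$ is at most $2\nu$ and equals $\nu\{1+O(\kappa)\}$. Consequently $0<\kappa\le18$ and $\tau^2\le2\kappa$.

The next lemma describes the Hellinger transform in terms of $\tau$ and $\kappa$.

\begin{lemma}\label{lem:transform}
Let $1/2\le\sigma<1$, $\delta=\sigma-\sigma_*$, and $c_1=1/200$. There is a finite measure $N_\sigma$ on the real line such that
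\[
\|\rho(\sigma+\ii y)\|\le\exp\Bigl\{-A-\int(1-\cos xy)\,N_\sigma(dx)\Bigr\},
\]
where
\begin{align}
A&=\tfrac12\nu\sigma(1-\sigma)\{1+\delta\tau/3+(c_1-|\delta|)\kappa\},\label{s:A}\\
B&:=\int x^2N_\sigma(dx)=\nu\{1+(\sigma+s-1)\tau+O(\kappa)\}.\label{s:B}
\end{align}
Moreover, $N_\sigma\le N$ for a measure $N$ that does not depend on $\sigma$ and has $\int x^4N(dx)\le C\nu\kappa$.
\end{lemma}

\begin{proof}
Put $p_\sigma=p_0^{1-\sigma}p_1^\sigma$, $\ell=\log(p_1/p_0)$, and $\eta=1-\rho_i(\sigma)\in[0,1]$. With primes marking a second variable of integration,
\begin{equation}\label{s:split}
\tfrac12\{1-|\rho_i(\sigma+\ii y)|^2\}
=\eta-\tfrac12\eta^2+\tfrac12\iint p_\sigma p_\sigma'\{1-\cos(y(\ell-\ell'))\}.
\end{equation}

We first bound $\eta$. If $T$ has the beta distribution with parameters $2-\sigma$ and $1+\sigma$, then
\[
(1-\sigma)p_0+\sigma p_1-p_\sigma=\frac{\sigma(1-\sigma)}2\,\E_T\frac{(p_1-p_0)^2}{(1-T)p_0+Tp_1}.
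\]
To check this, set $p_0=1$ and compare power series at $p_1=1$. Analytic continuation, homogeneity, and limits give the remaining cases.

We have $\E_TT=s-\delta/3$ and $\var T\ge1/18$. The denominator above is $\bar p(1+q)$, where $q=(T-s)U$ and $0<1+q\le3$. Since $1/(1+q)\ge1-q+q^2/3$, integration gives
\[
\eta\ge\tfrac12\sigma(1-\sigma)D,\qquad D:=\Delta_2+\delta\Delta_3/3+c_1\Delta_4.
\]
Here $0\le D\le(1.045+|\delta|)\Delta_2$, because $|U|\le3$ and $|\delta|\le1/2$. The function $\eta-\eta^2/2$ increases on $[0,1]$, so
\[
\eta-\tfrac12\eta^2\ge\tfrac12\sigma(1-\sigma)(D-D^2/16).
\]
Also,
\[
\frac{D^2}{16}\le\Bigl(\frac2{27}+|\delta|\Bigr)\Delta_2^2,
\qquad
\Delta_2-\frac{\Delta_2}{1+s^2\Delta_2}=\frac{\Delta_2^2}{s^{-2}+\Delta_2}\ge\frac2{27}\Delta_2^2.
\]
Combining these with $\Delta_2^2\le\Delta_4$ and \eqref{s:norm} gives $\sum_i\E[\eta-\eta^2/2]\ge A$.

Next, restrict the nonnegative double integral in \eqref{s:split} to $|U|,|U'|\le1$. Let $N_\sigma$ be the image of $p_\sigma p_\sigma'/2$ on this set under $\ell-\ell'$, averaged over $W_i$ and summed over $i$. The bound on $\|\rho\|$ now follows from \eqref{s:prod}.

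On $|U|\le1$, the ratios $p_0/\bar p=1-sU$ and $p_1/\bar p=1+(1-s)U$ lie in $[1/3,5/3]$. Hence
\[
p_\sigma/\bar p=1+(\sigma-s)U+O(U^2),\qquad \ell=U+(s-\tfrac12)U^2+O(|U|^3).
\]
Put $I_j=\int_{|U|\le1}\ell^jp_\sigma$. On $|U|>1$, lower powers of $|U|$ are bounded by higher ones. Therefore
\[
I_0=1+O(\Delta_2),\qquad I_1=O(\Delta_2),\qquad I_2=\Delta_2+(\sigma+s-1)\Delta_3+O(\Delta_4).
\]
Since $B=\sum_i\E[I_0I_2-I_1^2]$, this proves \eqref{s:B}. Finally, define $N$ as we did $N_\sigma$, with $2\bar p$ in place of $p_\sigma$. Its fourth moment bound follows from $|\ell|\le C|U|$ on $|U|\le1$.
\end{proof}

For unequal error rates, taking absolute values along a single line $\operatorname{Re}z=\sigma$ loses accuracy even for normal data. We instead use a different line for each value of a mixing variable $r>0$. Put $L=(a^2-b^2)/2$ and $t_*=e^L$, and define
\[
\omega=\nu+r,\quad \sigma=\frac12+\frac L\omega,\quad a_r=\sigma\sqrt\omega,\quad b_r=(1-\sigma)\sqrt\omega,\quad m(dr)=\frac{\varphi(b_r)}{2\sqrt\omega}\,dr.
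\]
Then $1/2\le\sigma<1$. At $r=0$, these formulas give $(\sigma,a_r,b_r)=(\sigma_*,a,b)$. With $\delta=\sigma-\sigma_*$ as before, also define
\begin{align*}
H_r&=\sqrt{\frac\omega{2\pi}}\;e^{\nu\sigma(1-\sigma)/2}\int e^{-ry^2/2}|\rho(\sigma+\ii y)|\,dy,\\
\xi_r&=-\frac\nu6\sigma(1-\sigma)\delta-\frac\nu{2\omega}(\sigma+s-1).
\end{align*}
For a normal shift of $\sqrt\nu$ standard deviations, $H_r=1$. The quantity $\xi_r$ will be the coefficient of the skewness $\tau$ in our bound on $\log\|H_r\|$.

\begin{lemma}\label{lem:contour}
For $t>0$,
\begin{equation}\label{s:contour}
\int\min(tP_0,P_1)\le\int(t/t_*)^{1-\sigma}H_r\,m(dr).
\end{equation}
Furthermore,
\begin{equation}\label{s:ident}
\int\sigma\,dm=\gamma,\qquad \int(1-\sigma)\,dm=t_*\alpha,\qquad \int\xi_r\,dm=0.
\end{equation}
\end{lemma}

\begin{proof}
For $z=\sigma+\ii y$ and any real $\sigma$, a Gaussian integral gives
\[
\frac1{2\pi}\int e^{zx-rz(1-z)/2}dy=\frac{1}{\sqrt{2\pi r}}\,e^{x/2-r/8-x^2/(2r)}.
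\]
The right side is positive, and its integral over $r>0$ is $2\min(1,e^x)$. Set $x=\log\{P_1/(tP_0)\}$, multiply by $tP_0$, and integrate over the data. Using Tonelli's theorem in $r$ and Fubini's theorem in $y$,
\[
\int\min(tP_0,P_1)=\frac1{4\pi}\int_0^\infty\!\!\int t^{1-z}\rho(z)e^{-rz(1-z)/2}\,dy\,dr.
\]
Take absolute values in the inner integral. We have $\operatorname{Re}\{z(1-z)\}=\sigma(1-\sigma)+y^2$ and $t_*^{1-\sigma}e^{-\omega\sigma(1-\sigma)/2}=e^{-b_r^2/2}$. This gives \eqref{s:contour}.

Next,
\[
\frac{db_r}{dr}=\frac\sigma{2\sqrt\omega},\qquad \frac{da_r}{dr}=\frac{1-\sigma}{2\sqrt\omega},\qquad \varphi(b_r)=t_*\varphi(a_r).
\]
Thus $\sigma\,dm=\varphi(b_r)\,db_r$ and $(1-\sigma)\,dm=t_*\varphi(a_r)\,da_r$, which proves the first two identities. For the third, use $d\sigma/dr=-(\sigma-1/2)/\omega$ to obtain
\[
\frac d{dr}\frac{\varphi(b_r)\delta}{\sqrt\omega}
=\frac{\varphi(b_r)}{\sqrt\omega}\Bigl\{-\frac{\sigma(1-\sigma)\delta}2-\frac{3\sigma-\sigma_*-1}{2\omega}\Bigr\}
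=\frac3\nu\,\frac{\varphi(b_r)}{\sqrt\omega}\,\xi_r.
\]
The last step uses $3s=2-\sigma_*$. The differentiated function vanishes at $r=0$ and at infinity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unequal}(a)]
Let $\kappa_0$ be a sufficiently small absolute constant. Steps 1 to 3 treat $\kappa\le\kappa_0$ and determine $\kappa_0$. Step 4 treats $\kappa>\kappa_0$.

\emph{Step 1: bounding $\|H_r\|$.}
Put $u=b_r-b\ge0$ and $\zeta=1+b_ru$. Since $\sqrt\omega=a_r+b_r$ and $0\le da_r/db_r\le1$, we have $\sqrt\omega-\sqrt\nu\le2u$. Hence
\[
|\delta|=\frac L\nu\Bigl(1-\frac\nu\omega\Bigr)\le\frac{2u}{\sqrt\omega},\qquad
\nu\sigma(1-\sigma)|\delta|\le2b_ru,\qquad |\xi_r|\le\zeta.
\]
Let $G_r=\exp\{\nu\sigma(1-\sigma)/2-A\}$. By \eqref{s:A} and \eqref{s:B}, for small $\kappa_0$,
\begin{equation}\label{s:G}
G_r\le e^{C\sqrt\kappa\,\zeta}\le e^{\zeta/2},\qquad |B-\nu|\le C\sqrt\kappa\,\nu\le\nu/2.
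\end{equation}
Apply Minkowski's inequality, Lemma~\ref{lem:transform}, and Jensen's inequality for the probability measure $x^2N_\sigma(dx)/B$. This gives
\[
\|H_r\|\le G_r\sqrt{\frac\omega{2\pi}}\int\frac{x^2N_\sigma(dx)}B\int e^{-E(y)}dy,\qquad
E(y):=\frac{ry^2}2+B\,\frac{1-\cos xy}{x^2}.
\]
Split the inner integral into periods of the cosine. On $|xy|\le\pi$,
\[
0\le\frac{(r+B)y^2}2-E(y)\le\frac{Bx^2y^4}{24},\qquad E(y)\ge\frac{2(r+B)y^2}{\pi^2}.
\]
Since $e^{-E}\le e^{-E'}+(E'-E)e^{-E}$ for $E'\ge E$, this period contributes at most
\[
\sqrt{2\pi/(r+B)}\,(1+Cx^2/B).
\]
On the periods centered at $\pm2\pi j/|x|$, with $j\ge1$, we have $y^2/2\ge j^2/x^2$. Together they contribute at most $CB^{-1/2}\sum_{j\ge1}e^{-rj^2/x^2}$. Thus $\|H_r\|\le M_r+R_r$, where
\[
M_r=G_r\sqrt{\frac\omega{r+B}}\,(1+C\kappa),\qquad
R_r=\frac{CG_r\sqrt\omega}{\nu^{3/2}}\int x^2\sum_{j\ge1}e^{-rj^2/x^2}N(dx).
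\]
Expanding $\log\{1+(B-\nu)/\omega\}$ and using \eqref{s:A} and \eqref{s:B},
\begin{equation}\label{s:M}
\log M_r\le\tau\xi_r+C\kappa\zeta-\tfrac12c_1\kappa\nu\sigma(1-\sigma).
\end{equation}

Next, $\varphi(b_r)\le\varphi(b)e^{-b_ru/2}$, so \eqref{s:G} gives $G_r\varphi(b_r)\le C\varphi(b)$. Integrating first over $r$,
\[
\int R_r\,dm\le\frac{C\varphi(b)}{\nu^{3/2}}\int x^4N(dx)\le\frac{C\kappa\varphi(b)}{\sqrt\nu}.
\]
By \eqref{s:mills}, both $\gamma$ and $t_*\alpha$ are at least $\varphi(b)/(2\sqrt\nu)$. Therefore
\begin{equation}\label{s:R}
\int R_r\,dm\le\epsilon\min(\gamma,t_*\alpha),\qquad\epsilon:=C\kappa\le1/2.
\end{equation}

\emph{Step 2: removing the critical value.}
Split $H_r=H_r'+H_r''$ in the proportions $M_r:R_r$. Then $\|H_r'\|\le M_r$ and $\|H_r''\|\le R_r$. For any $k>0$ and $H\ge0$, the weighted inequality between arithmetic and geometric means gives
\[
(t/t_*)^{1-\sigma}H\le(1-\sigma)k\,t/t_*+\sigma k^{1-1/\sigma}H^{1/\sigma}.
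\]
Use this in \eqref{s:contour}, with $k=1-\epsilon$ for $H_r'$ and $k=R_r$ for $H_r''$. By \eqref{s:ident} and \eqref{s:R}, the terms involving $t$ integrate to at most $t\alpha$. They therefore cancel in \eqref{s:NP}, whatever the value of $t(W)$. Average the remaining terms over $W$. Since $1\le1/\sigma\le2$, we have $\E H^{1/\sigma}\le\|H\|^{1/\sigma}$, and so
\begin{equation}\label{s:gam}
\gamma_n(\alpha)\le(1-\epsilon)^{-1}\int\sigma M_r^{1/\sigma}dm+\epsilon\gamma.
\end{equation}

\emph{Step 3: skewness cancels.}
Let $\langle\cdot\rangle$ denote the mean under the probability measure $\sigma\,dm/\gamma$. Under this measure, $u$ has density
\[
\frac{\varphi(b)}\gamma\,e^{-bu-u^2/2},\quad u>0,\qquad\text{where}\quad\frac{1+b}3\le\frac{\varphi(b)}\gamma\le1+b.
\]
In particular, $\langle e^{\zeta/4}\rangle\le C$. By \eqref{s:M}, $M_r^{1/\sigma}\le e^{\Psi-\Gamma}$, where
\[
\Psi=(\tau\xi_r+C\kappa\zeta)/\sigma,\qquad \Gamma=\tfrac12c_1\kappa\nu(1-\sigma)\ge0.
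\]
The last identity in \eqref{s:ident} says $\langle\xi_r/\sigma\rangle=0$. Also, $|\Psi|\le C\sqrt\kappa\,\zeta\le\zeta/8$ for small $\kappa_0$. Hence
\[
\langle e^\Psi\rangle\le1+\langle\Psi\rangle+\langle\Psi^2e^{|\Psi|}\rangle\le1+C\kappa.
\]

The event $1/2\le(1+b)u\le1$ has probability at least $e^{-3/2}/6$. On this event, $\zeta\le2$, $b_r\ge1/2$, and $\sqrt\omega\le2\sqrt\nu$. There we have $\Psi\ge-1/4$ and $\Gamma\ge c_1\kappa\sqrt\nu/8$. It follows that
\[
\langle e^\Psi(1-e^{-\Gamma})\rangle\ge c\min(1,\kappa\sqrt\nu).
\]
Substituting these two bounds into \eqref{s:gam},
\[
\gamma_n(\alpha)/\gamma\le1+C\kappa-c\min(1,\kappa\sqrt\nu).
\]
The right side is at most one if $\kappa_0\le c/C$ and $\sqrt\nu\ge C/c$. This fixes $\kappa_0$ and settles the case $\kappa\le\kappa_0$.

\emph{Step 4: the case $\kappa>\kappa_0$.}
Here a Chernoff bound is enough. Since $|\tau|\le6$, there is an absolute $\epsilon_0\in(0,1/2)$ such that the braces in \eqref{s:A} are at least $1+4\epsilon_0$ whenever $|\delta|\le\epsilon_0$. Take the single value $\sigma=\min(\sigma_*,1-\epsilon_0)$. Then
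\[
\int\min(tP_0,P_1)\le t^{1-\sigma}\rho(\sigma)\le t\alpha+\alpha^{1-1/\sigma}\rho(\sigma)^{1/\sigma}.
\]
By \eqref{s:NP} and Lemma~\ref{lem:transform}, $\gamma_n(\alpha)\le\alpha^{1-1/\sigma}e^{-A/\sigma}$. By \eqref{s:mills},
\[
\log(1/\alpha)\le\nu\sigma_*^2/2+C\log\nu,\qquad \log(1/\gamma)\le\nu(1-\sigma_*)^2/2+C\log\nu.
\]
Combining these bounds,
\begin{align*}
\frac2\nu\log\frac\gamma{\gamma_n(\alpha)}
&\ge(1-\sigma)(1+4\epsilon_0)-\frac{1-\sigma}\sigma\sigma_*^2-(1-\sigma_*)^2-\frac{C\log\nu}\nu\\
&=4\epsilon_0(1-\sigma)-\frac{\delta^2}\sigma-\frac{C\log\nu}\nu
\ \ge\ 2\epsilon_0^2-\frac{C\log\nu}\nu.
\end{align*}
This is positive once $\nu$ exceeds an absolute constant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unequal}(b)]
Fix $\alpha$ and $\gamma$, and let $s\in(0,1)$ be arbitrary. Take independent exponential outcomes with mean $1$ under the null and $1+d$ under the alternative. With $h=Y-1$,
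\[
f_s^2=d^2/(1+2sd+2sd^2).
\]
Let $q_n(z)$ be the $\Phi(z)$ quantile of the gamma distribution with shape $n$ and unit scale. The exact test has power $1-\gamma$ when $1+d=q_n(\pm a)/q_n(\mp b)$, with the upper signs for $d>0$. The Cornish--Fisher expansion
\[
q_n(z)=n+z\sqrt n+(z^2-1)/3+O(n^{-1/2})
\]
shows that, at these two values of $d$,
\begin{align*}
d&=\pm\sqrt{\nu/n}\,\bigl\{1\pm s_*\sqrt{\nu/n}+O(1/n)\bigr\},\\
nf_s^2&=\nu\bigl\{1\pm2(s_*-s)\sqrt{\nu/n}+O(1/n)\bigr\}.
\end{align*}
Moving $d$ slightly toward zero makes the power strictly less than $1-\gamma$. Since $nf_s^2\to\nu$, no constant below $\nu$ can work for any weight. If $s\ne s_*$, one of the two signs gives $nf_s^2>\nu$ for large $n$, so the constant $\nu$ fails as well.
\end{proof}

\section*{References}
{\small
\begin{list}{}{\leftmargin=1.5em \itemindent=-1.5em \itemsep=0pt}
\item Avital, A., Kontorovich, A., Vershynin, R. and Zou, G. (2026). Total variation distance between product distributions: an analytic proxy. arXiv:2609.21049.
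\item Ball, K. (1986). Cube slicing in $\mathbb R^n$. \emph{Proc. Amer. Math. Soc.} 97, 465--473.
\item Bentkus, V. K. and Dzindzalieta, D. (2015). A tight Gaussian bound for weighted sums of Rademacher random variables. \emph{Bernoulli} 21, 1231--1237.
\item Chapman, D. G. and Robbins, H. (1951). Minimum variance estimation without regularity assumptions. \emph{Ann. Math. Statist.} 22, 581--586.
\item Chernoff, H. (1952). A measure of asymptotic efficiency for tests of a hypothesis based on the sum of observations. \emph{Ann. Math. Statist.} 23, 493--507.
\item Cochran, A. L., Yuan, S. and Rathouz, P. J. (2025). General measures of effect size to calculate power and sample size for Wald tests with generalized linear models. arXiv:2506.22324.
\item Craig, J. W. (1991). A new, simple and exact result for calculating the probability of error for two-dimensional signal constellations. \emph{Proc. IEEE MILCOM}, 571--575.
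\item Dong, J., Roth, A. and Su, W. J. (2022). Gaussian differential privacy. \emph{J. R. Stat. Soc. B} 84, 3--37.
\item Gatsonis, C. and Sampson, A. R. (1989). Multiple correlation: exact power and sample size calculations. \emph{Psychol. Bull.} 106, 516--524.
\item Haagerup, U. (1981). The best constants in the Khintchine inequality. \emph{Studia Math.} 70, 231--283.
\item Hauck, W. W. and Donner, A. (1977). Wald's test as applied to hypotheses in logit analysis. \emph{J. Amer. Statist. Assoc.} 72, 851--853.
\item Kailath, T. (1967). The divergence and Bhattacharyya distance measures in signal selection. \emph{IEEE Trans. Commun. Technol.} 15, 52--60.
\item Katsevich, E. and Ramdas, A. (2022). On the power of conditional independence testing under model-X. \emph{Electron. J. Stat.} 16, 6348--6394.
\item Lehmann, E. L. and Romano, J. P. (2005). \emph{Testing Statistical Hypotheses}, 3rd ed. Springer.
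\item Lyles, R. H., Lin, H.-M. and Williamson, J. M. (2007). A practical approach to computing power for generalized linear models with nominal, count, or ordinal responses. \emph{Stat. Med.} 26, 1632--1648.
\item Nishiyama, T. (2020). A tight lower bound for the Hellinger distance with given means and variances. arXiv:2010.13548.
\item Pawula, R. F. (1995). Relations between Rice $Ie$-function and Marcum $Q$-function with applications to error rate calculations. \emph{Electron. Lett.} 31, 1717--1719.
\item Pensia, A., Jog, V. and Loh, P.-L. (2024). The sample complexity of simple binary hypothesis testing. \emph{Proc. Conference on Learning Theory}.
\item Polyanskiy, Y., Poor, H. V. and Verd\'u, S. (2010). Channel coding rate in the finite blocklength regime. \emph{IEEE Trans. Inform. Theory} 56, 2307--2359.
\item Self, S. G. and Mauritsen, R. H. (1988). Power/sample size calculations for generalized linear models. \emph{Biometrics} 44, 79--86.
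\item Shieh, G. (2005). On power and sample size calculations for Wald tests in generalized linear models. \emph{J. Statist. Plann. Inference} 128, 43--59.
\item Vatutin, V. A. and Mikhailov, V. G. (1982). Limit theorems for the number of empty cells in an equiprobable scheme for group allocation of particles. \emph{Theory Probab. Appl.} 27, 734--743.
\item Whittemore, A. S. (1981). Sample size for logistic regression with small response probability. \emph{J. Amer. Statist. Assoc.} 76, 27--32.
\item Yuan, S., Cochran, A. and Rathouz, P. (2026). Robust power and sample size calculations in quasi-likelihood models: methods and practice. arXiv:2603.00734.
\end{list}}

\end{document}
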